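\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage[reqno, namelimits, sumlimits]{amsmath}
\usepackage{amssymb, amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Lower Bounds for Energy Dissipation in Wall-Driven
Navier-Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is concerned with the least amount of energy that a viscous
incompressible fluid can dissipate when it is driven by sliding walls.
The standard examples are the lid-driven cavity and the container with
a rotating lid. We show that, for a generic wall motion, the
dissipation of every solution, laminar or turbulent, exceeds that of
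the Stokes flow by a factor which tends to infinity with the Reynolds
number.

Let $\Omega\subset\mathbb R^n$, $n=2$ or $3$, be a bounded domain with
smooth boundary $\Gamma$ and outward unit normal $N$. Fix a smooth
tangent vector field $g$ on $\Gamma$, independent of time and of the
viscosity $\nu$, and consider the problem
\begin{equation}\label{ns}
\partial_tu+u\cdot\nabla u-\nu\Delta u=-\nabla p,\qquad
{\rm div}\,u=0,\qquad u|_\Gamma=g
\end{equation}
in $Q_T=\Omega\times]0,T[$. By a \textit{weak solution} in $Q_T$ we
mean a divergence free field $u\in L_2(0,T;W^1_2(\Omega))$ with trace
$g$ such that
\begin{equation}\label{weak}
\int\limits_{Q_T}\Big(u\cdot\partial_t\varphi
+(u\otimes u-\nu\nabla u):\nabla\varphi\Big)dx\,dt=0
\end{equation}
for all divergence free $\varphi\in C^\infty_0(Q_T)$. Neither initial
data nor an energy inequality are prescribed. Thus stationary solutions
are included, and so are Leray-Hopf solutions observed on any time
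interval of length $T$. We write
$$\langle f\rangle=\frac1T\int\limits_0^Tf(t)dt,\qquad
\varepsilon=\nu\big\langle\|\nabla u\|_2^2\big\rangle$$
and call $\varepsilon$ the \textit{mean dissipation}. Using the
symmetric gradient instead would change $\varepsilon$ by $\nu$ times a
constant that depends only on $g$ and $\Gamma$.

Two bounds for $\varepsilon$ are classical. For solutions with the
energy inequality, its long time limit is bounded from above uniformly
in small $\nu$, see \cite{DC1992} and \cite{Wang1997}. From below, the
Helmholtz-Korteweg minimum principle, see \cite{Serrin1959}, says that
no flow dissipates less than the Stokes flow with the same boundary
values. If $g\neq0$, this gives
\begin{equation}\label{stokes}
\varepsilon\geq c\,\nu .
\end{equation}
For special $g$ the order in (\ref{stokes}) is attained. This happens
for circular Couette flow and for plane flows with constant vorticity,
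which solve (\ref{ns}) for all $\nu$. In general one expects much more:
Prandtl's theory predicts $\varepsilon\sim\nu^{1/2}$ for laminar flows,
see \cite{Bat1956}, and turbulent flows should dissipate more still.

The rigorous support for this expectation comes from particular
solutions. Stationary plane flows with Prandtl layers were constructed
in \cite{FGLT2023} for wall velocities close to a rigid rotation, see
also \cite{DIN2024}. With suction through the wall, even an exact
laminar solution can have dissipation of order one, see \cite{DSW2000}.
However, uniqueness is not available at high Reynolds number, and such
examples say nothing about the other solutions. The question we address
is \textit{whether (\ref{stokes}) can be improved in order of magnitude
for all solutions at once}. To our knowledge, no such estimate has been
published for a fixed smooth bounded domain with impermeable walls.

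In view of Couette flow, a condition on $g$ is needed. Let $\nabla_gg$
denote the tangential part of $g\cdot\nabla g$. A \textit{rigid motion}
is a field $X(x)=c+\mathcal Rx$ with a constant vector $c$ and a
constant skew-symmetric matrix $\mathcal R$.

\begin{definition}\label{defdelta}
A smooth tangent field $b$ on $\Gamma$ is admissible if $|b|\leq1$ and
${\rm div}_\Gamma\,b=X\cdot N$ for some rigid motion $X$. We put
$$\delta(g)=\sup\Big\{\int\limits_\Gamma b\cdot\nabla_gg\,dS:\,\,
b\mbox{ is admissible}\Big\}.$$
\end{definition}

This finite nonnegative number measures the failure of the Euler
equations on the wall, in the following sense.

\begin{pro}\label{generic}
{\rm(i)} $\delta(g)=0$ if and only if there is a smooth function $q$ on
$\Gamma$ such that
\begin{equation}\label{eulerwall}
\nabla_gg+\nabla_\Gamma q=0,\qquad
\int\limits_\Gamma q\,X\cdot N\,dS=0\quad
\mbox{for all rigid motions }X.
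\end{equation}

{\rm(ii)} If $n=2$, then $\delta(g)>0$ if and only if
$\int_\Gamma|g|^2X\cdot N\,dS\neq0$ for some rigid motion $X$.

{\rm(iii)} Let $n=3$, and let $g\neq0$ be compactly supported in a flat
convex open piece of $\Gamma$. If $g$ has a constant direction, or if
${\rm div}_\Gamma\,g=0$, then $\delta(g)>0$.

{\rm(iv)} The set $\{g:\delta(g)>0\}$ is open and dense in the space of
smooth tangent fields.
\end{pro}

So $\delta(g)>0$ for a sliding or rotating flat lid, in both
dimensions. Now we can state our first result.

\begin{theorem}\label{logthm}
Assume that $\delta(g)>0$.

{\rm(i)} For any $\sigma<\delta(g)/3$ there is
$\nu_0=\nu_0(\Omega,g,\sigma)>0$ such that, if $\nu<\nu_0$ and
$T\geq\ln(1/\nu)$, every weak solution in $Q_T$ satisfies
\begin{equation}\label{logbound}
\varepsilon\geq\sigma\,\nu\ln\frac1\nu .
\end{equation}

{\rm(ii)} For any $2<r<\infty$ there are $c,\nu_0>0$, depending only on
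$\Omega$, $g$, and $r$, such that, if $\nu<\nu_0$ and
$T\geq\nu^{-1/3}$, every weak solution in $Q_T$ satisfies
\begin{equation}\label{moments}
\big\langle\|\nabla u\|_r^r\big\rangle\geq c\,\nu^{-(r-2)/3}.
\end{equation}
\end{theorem}

For stationary plane flows the logarithm can be replaced with a power.
Here the boundary need not be smooth, so the square cavity is covered.

\begin{theorem}\label{powerthm}
Let $\Omega\subset\mathbb R^2$ be a bounded simply connected Lipschitz
domain. Let $u\in W^1_2(\Omega)$ be a stationary weak solution whose
trace $g$ is tangent to $\Gamma$. For a rigid motion $X$, put
$$J=\frac12\int\limits_\Gamma|g|^2X\cdot N\,dS .$$
Then, for all $\nu>0$,
\begin{equation}\label{fiveseventh}
\varepsilon\geq c(\Omega,X)\,|J|^{8/7}\nu^{5/7}.
\end{equation}
Furthermore, suppose that $J\neq0$ and $\nu\leq1$. Then
\begin{equation}\label{twothirds}
\varepsilon\geq c\,\nu^{2/3}\qquad\mbox{if}\quad\|u\|_4\leq K,
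\end{equation}
and
\begin{equation}\label{prandtl}
\varepsilon\geq c\,\nu^{1/2}\qquad\mbox{if}\quad
\|u\|_\infty+\|{\rm curl}\,u\|_1\leq K,
\end{equation}
where $c>0$ depends only on $\Omega$, $X$, $J$, and $K$.
\end{theorem}

Estimate (\ref{prandtl}) is Prandtl's law as a lower bound. It assumes
no boundary layer expansion, and it allows separation and backflow.

Let us describe the proofs and the ideas they borrow. If the dissipation
is small, then the velocity stays close to $g$ in a layer along the
wall, and neither viscous nor Reynolds stresses can affect the momentum
balance there. This would force (\ref{eulerwall}). The closest earlier
result is a lemma of Kapitanskii and Pileckas \cite{KP1983} and of Amick
\cite{Am1984}, used in work on Leray's problem such as \cite{KPR2015}.
It says that a stationary $W^1_2$ solution of the Euler equations with
zero trace has constant pressure on each boundary component, and it
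rests on Hardy's inequality. Theorem \ref{logthm} can be viewed as a
quantitative version of that lemma for moving walls and time-dependent
viscous flows. We use Hopf's logarithmic cut-off \cite{Hopf1941}, the
classical tool for upper bounds, but we place it in the test function,
much as Kato does with his boundary corrector in \cite{Kato1984}. The
inner length $\nu^{2/3}$ that appears is the viscous length of
Stratford's layer with zero wall stress \cite{Str1959}.

In Theorem \ref{powerthm}, we cut off in the stream function instead of
the distance to the wall. Such a cut-off is invisible to the convective
term, and this is what produces a power of $\nu$. Truncations of the
stream function were recently used by Sun and Zhang \cite{SZ2026} to
prove a Liouville theorem in a half-plane.

Finally, we point out what is not proved here. We do not know whether
the logarithm in (\ref{logbound}) or the exponent $5/7$ is optimal. In
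particular, we do not obtain Prandtl's exponent $1/2$ without the bounds
assumed in (\ref{prandtl}). Our results give no information when
(\ref{eulerwall}) is solvable.

\section{Proof of Theorem \ref{logthm}}

We begin with notation and some facts about a neighbourhood of the wall.
Let $d(x)={\rm dist}(x,\Gamma)$ and
$\Omega_h=\{x\in\Omega:\,d(x)<h\}$. Fix $d_0\in]0,1[$ so small that $d$
and the nearest point projection $\pi$ onto $\Gamma$ are smooth in the
closure of $\Omega_{2d_0}$. Note that $\nabla d=-N$ on $\Gamma$. If
$n=2$, plane fields are regarded as fields in $\mathbb R^3$ that do not
depend on $x_3$, and vector potentials are parallel to $e_3$. The next
lemma is proved in the Appendix.

\begin{lemma}\label{collar}
{\rm(a)} There is a divergence free field
$G\in C^\infty(\overline\Omega)$ with $G=g$ on $\Gamma$.

{\rm(b)} If $b$ is admissible, with rigid motion $X$, then there is a
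field $A$, smooth in the closure of $\Omega_{2d_0}$, such that
${\rm curl}\,A=X$ there and $A\times N=b$ on $\Gamma$.

{\rm(c)} If $v\in W^1_2(\Omega)$ vanishes on $\Gamma$ and $0<h\leq d_0$,
then
\begin{equation}\label{hardy}
\int\limits_{\Omega_h}\frac{|v|^2}{d^2}dx
\leq4(1+Ch)\int\limits_{\Omega_h}|\nabla v|^2dx,\qquad C=C(\Omega).
\end{equation}
\end{lemma}

Given a weak solution $u$, we set
$$v=u-G,\qquad\mathcal E=\big\langle\|\nabla u\|_2^2\big\rangle .$$
For almost every $t$, the field $v(\cdot,t)$ is divergence free and
vanishes on $\Gamma$. Both parts of the theorem follow from one
inequality, applied with two different cut-off functions.

\begin{lemma}\label{basic}
Let $b$ be admissible and suppose that
$J_b=\int_\Gamma b\cdot\nabla_gg\,dS>0$. Let $0<\kappa<1$ and
$0<h\leq d_0$. Let $\theta$ be a smooth nondecreasing function on
$[0,\infty[$ that vanishes near zero, equals one on $[h,\infty[$, and
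satisfies
\begin{equation}\label{thetabound}
s\theta'(s)+s^2|\theta''(s)|\leq K_0 .
\end{equation}
Then every weak solution in $Q_T$ obeys
\begin{equation}\label{basicineq}
\begin{split}
(1-\kappa)J_b\leq{}&\Big\langle\int\limits_{\Omega_h}
\Big(\frac{1+Cd}2\,|\theta''(d)|+C\theta'(d)\Big)|v|^2dx\Big\rangle\\
&+C\nu\Big\langle\int\limits_{\Omega_h}
\big(|\theta''(d)|+\theta'(d)\big)|\nabla u|\,dx\Big\rangle\\
&+C\Big(h^{1/2}+\nu+\frac1T\Big)\big(1+\mathcal E^{1/2}\big),
\end{split}
\end{equation}
where $C$ depends only on $\Omega$, $g$, $b$, $\kappa$, and $K_0$.
\end{lemma}

\textsl{Proof of Lemma \ref{basic}}. Take $X$ and $A$ as in Lemma
\ref{collar} and put $\beta=\nabla d\times A$. Then
\begin{equation}\label{beta}
\beta|_\Gamma=b,\qquad\beta\cdot\nabla d=0,\qquad|\beta|\leq1+Cd .
\end{equation}
Below, $\theta$ and its derivatives are evaluated at $d(x)$. Define
$$\phi={\rm curl}\,(\theta A)=\theta X+\theta'\beta
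\quad\mbox{in }\Omega_{2d_0},\qquad
\phi=X\quad\mbox{in }\Omega\setminus\Omega_h .$$
The two formulae agree where both apply, and $\phi$ is a divergence free
field of class $C^\infty_0(\Omega)$. Its gradient is
\begin{equation}\label{gradphi}
\partial_j\phi_i=\theta\,\partial_jX_i
+\theta'(X_i\partial_jd+\partial_j\beta_i)
+\theta''\beta_i\partial_jd .
\end{equation}

Choose $\rho\in C^\infty_0(]0,1[)$ with $0\leq\rho\leq1$ and
$\int_0^1\rho\,ds\geq1-\kappa$. We insert $\varphi=\rho(t/T)\phi(x)$
into (\ref{weak}) and divide by $T$. Since $G$ does not depend on time,
it drops out of the first term, and we get
\begin{equation}\label{tested}
\Big\langle\rho(t/T)\int\limits_\Omega
(u\otimes u-\nu\nabla u):\nabla\phi\,dx\Big\rangle
=-\frac1T\Big\langle\rho'(t/T)\int\limits_\Omega
v\cdot\phi\,dx\Big\rangle .
\end{equation}
We substitute $u=G+v$ in $u\otimes u$ and consider the resulting terms
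one by one.

First, we have
$$\int\limits_\Omega G\otimes G:\nabla\phi\,dx
=-\int\limits_\Omega(G\cdot\nabla G)\cdot\theta X\,dx
-\int\limits_{\Omega_h}\theta'\,(G\cdot\nabla G)\cdot\beta\,dx .$$
As $G\cdot N=0$ and $\nabla X$ is skew-symmetric,
$\int_\Omega(G\cdot\nabla G)\cdot X\,dx=0$. Hence the first integral on
the right is $O(h)$. In the second one, $\theta'(s)ds$ is a probability
measure on $[0,h]$. On $\Gamma$ we have
$(G\cdot\nabla G)\cdot\beta=b\cdot\nabla_gg$, because $G$ and $b$ are
tangent there. By the coarea formula,
\begin{equation}\label{mainterm}
\Big|\int\limits_\Omega G\otimes G:\nabla\phi\,dx+J_b\Big|\leq Ch .
\end{equation}

Next, we treat the mixed terms. The tensor $G\otimes v+v\otimes G$ is
symmetric, so $\phi$ may be replaced with
$\widetilde\phi=\phi-X=(\theta-1)X+\theta'\beta$, which vanishes outside
$\Omega_h$. Since $v$ is divergence free and vanishes on $\Gamma$,
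$$\int\limits_\Omega(G\otimes v+v\otimes G):\nabla\phi\,dx
=\int\limits_{\Omega_h}\Big(v\cdot(G\cdot\nabla\widetilde\phi)
-(v\cdot\nabla G)\cdot\widetilde\phi\Big)dx .$$
The function $G\cdot\nabla d$ vanishes on $\Gamma$, and thus
$|G\cdot\nabla d|\leq Cd$. Together with (\ref{thetabound}) and
(\ref{gradphi}), this yields
$$|\widetilde\phi|+|G\cdot\nabla\widetilde\phi|
\leq C(1+\theta'+d|\theta''|)\leq C/d\qquad\mbox{in }\Omega_h .$$
Therefore, by (\ref{hardy}),
\begin{equation}\label{mixed}
\Big|\int\limits_\Omega(G\otimes v+v\otimes G):\nabla\phi\,dx\Big|
\leq C\int\limits_{\Omega_h}\frac{|v|}d\,dx
\leq Ch^{1/2}\|\nabla v\|_2 .
\end{equation}

For the quadratic term, the first summand in (\ref{gradphi}) makes no
contribution. Since $\beta$ is orthogonal to the unit vector $\nabla d$,
we have $|v\cdot\beta||v\cdot\nabla d|\leq\frac12|\beta||v|^2$. So, by
(\ref{beta}),
\begin{equation}\label{quadratic}
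\Big|\int\limits_\Omega v\otimes v:\nabla\phi\,dx\Big|
\leq\int\limits_{\Omega_h}
\Big(\frac{1+Cd}2\,|\theta''|+C\theta'\Big)|v|^2dx .
\end{equation}

The viscous term is estimated directly from (\ref{gradphi}):
\begin{equation}\label{viscous}
\nu\Big|\int\limits_\Omega\nabla u:\nabla\phi\,dx\Big|
\leq C\nu\|\nabla u\|_2
+C\nu\int\limits_{\Omega_h}(|\theta''|+\theta')|\nabla u|\,dx .
\end{equation}

Lastly, $|\phi|\leq C/d$ in $\Omega$. The Hardy and Poincar\'e
inequalities then give
\begin{equation}\label{timeterm}
\Big|\int\limits_\Omega v\cdot\phi\,dx\Big|\leq C\|\nabla v\|_2 .
\end{equation}
Since $\langle\|\nabla v\|_2\rangle\leq\mathcal E^{1/2}+C$, inserting
(\ref{mainterm})--(\ref{timeterm}) into (\ref{tested}) gives
(\ref{basicineq}). $\Box$

\medskip

\textsl{Proof of part} (i). We may assume $\sigma>0$. As
$3\sigma<\delta(g)$, we can fix an admissible $b$ and numbers
$\kappa\in]0,1[$ and $m>3/2$ such that
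\begin{equation}\label{choice}
(1-\kappa)J_b>2m\sigma .
\end{equation}
Because $m>3/2$, there are $\mu\in]0,2/3[$ and a smooth nonincreasing
function $\Theta$ on $\mathbb R$ with
$$\Theta=1\mbox{ on }]-\infty,\mu],\qquad
\Theta=0\mbox{ on }[2/3,\infty[,\qquad|\Theta'|\leq m .$$
Put
$$L=\ln\frac1\nu,\qquad h=\nu^\mu,\qquad
\theta(s)=\Theta\Big(\frac{\ln(1/s)}L\Big).$$
Then $\theta(s)=0$ for $s\leq\nu^{2/3}$, $\theta(s)=1$ for $s\geq h$,
and
\begin{equation}\label{logcut}
0\leq\theta'(s)\leq\frac m{Ls},\qquad
|\theta''(s)|\leq\frac{m+C/L}{Ls^2}.
\end{equation}
For small $\nu$, Lemma \ref{basic} applies with a constant $K_0$ that
does not depend on $\nu$.

Suppose that (\ref{logbound}) fails, so that $\mathcal E<\sigma L$. In
what follows, $o(1)$ denotes quantities that tend to zero as $\nu\to0$,
uniformly with respect to such solutions and to $T\geq L$. We have
$$\frac1L\big\langle\|\nabla v\|_2^2\big\rangle
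\leq\frac{(\mathcal E^{1/2}+C)^2}L\leq\sigma+o(1).$$
By (\ref{logcut}) and (\ref{hardy}), the first term on the right of
(\ref{basicineq}) does not exceed
$$\frac{m/2+o(1)}L\Big\langle\int\limits_{\Omega_h}
\frac{|v|^2}{d^2}dx\Big\rangle\leq2m\sigma+o(1).$$
The integrand of the second term is supported where $d\geq\nu^{2/3}$.
By the Cauchy-Schwarz inequality, that term is at most
$$\frac{C\nu}L\Big(\int\limits_{\nu^{2/3}}^\infty
\frac{ds}{s^4}\Big)^{1/2}\mathcal E^{1/2}
\leq\frac CL\,\mathcal E^{1/2}=o(1).$$
The third term is at most $C(\nu^{\mu/2}+\nu+1/L)(1+L^{1/2})=o(1)$.
Hence
$$(1-\kappa)J_b\leq2m\sigma+o(1),$$
which contradicts (\ref{choice}) once $\nu$ is small enough. $\Box$

\medskip

\textsl{Proof of part} (ii). Fix an admissible $b$ with $J_b>0$, and let
$\kappa=1/2$. This time we take $h=\nu^{2/3}$ and
$\theta(s)=\theta_0(s/h)$, where $\theta_0$ is a fixed smooth
nondecreasing function, equal to zero on $[0,1/2]$ and to one on
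$[1,\infty[$. Denote
$$M=\big\langle\|\nabla u\|_r^r\big\rangle,\qquad
\mathcal E_h=\Big\langle\int\limits_{\Omega_h}
|\nabla u|^2dx\Big\rangle .$$
We may assume that $M\leq\nu^{-(r-2)/3}$, since otherwise there is
nothing to prove. Then
$\mathcal E^{1/2}\leq CM^{1/r}\leq C\nu^{-1/3+2/(3r)}$. As
$T\geq\nu^{-1/3}$, the third term in (\ref{basicineq}) is at most
$C\nu^{2/(3r)}$.

In $\Omega_h$ we have $|\theta''|+\theta'\leq Ch^{-2}\leq Cd^{-2}$. By
(\ref{hardy}), the first term is at most $C(\mathcal E_h+h)$. The second
one is at most $C\nu h^{-3/2}\mathcal E_h^{1/2}=C\mathcal E_h^{1/2}$.
Thus
$$\frac12J_b\leq C\big(\mathcal E_h+\mathcal E_h^{1/2}\big)+o(1),$$
and so $\mathcal E_h\geq c>0$ for small $\nu$. On the other hand,
H\"older's inequality gives $\mathcal E_h\leq Ch^{1-2/r}M^{2/r}$. It
follows that $M\geq ch^{1-r/2}=c\,\nu^{-(r-2)/3}$. Theorem \ref{logthm}
is proved. $\Box$

\begin{remark}
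If the rigid motion associated with $b$ is a translation, then
$\int_\Omega v\cdot X\,dx=0$, and the right-hand side of
(\ref{timeterm}) improves to $Ch^{1/2}\|\nabla v\|_2$. In this case
(\ref{logbound}) holds for any $\sigma<J_b/3$ and all $T\geq1$,
provided $\nu$ is small.
\end{remark}

\section{Proof of Theorem \ref{powerthm}}

Write $\nabla^\perp=(\partial_2,-\partial_1)$. Since $\Omega$ is simply
connected and $u\cdot N=0$ on $\Gamma$, there is a stream function
$\psi\in W^2_2(\Omega)\subset C(\overline\Omega)$ with
$$u=\nabla^\perp\psi,\qquad\psi|_\Gamma=0 .$$
Put $\zeta=\Delta\psi=-{\rm curl}\,u$ and $E=\|\nabla u\|_2$, so that
$\varepsilon=\nu E^2$ and $\|\zeta\|_2\leq\sqrt2E$. The field $u$ has
zero mean over $\Omega$, and hence
\begin{equation}\label{sobolev}
\|u\|_2+\|u\|_4\leq CE .
\end{equation}
Stationary weak solutions in two dimensions are smooth inside $\Omega$,
and
\begin{equation}\label{vorticity}
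u\cdot\nabla\zeta=\nu\Delta\zeta
\end{equation}
there. We also fix a polynomial $P$ with $X=\nabla^\perp P$. Unless
stated otherwise, the constants in this section depend only on $\Omega$
and $X$.

For $k>0$, introduce the quantities
$$B_2(k)=\int\limits_{\{|\psi|<k\}}|u|^2dx,\qquad
B_4(k)=\int\limits_{\{|\psi|<k\}}|u|^4dx .$$

\begin{lemma}\label{band}
For every $k>0$,
\begin{equation}\label{bandest}
B_2(k)\leq k\|\zeta\|_1,\qquad B_4(k)\leq Ck\|u\|_4^2\,E .
\end{equation}
\end{lemma}

\textsl{Proof}. The truncation $\psi_k=\max(-k,\min(\psi,k))$ belongs to
$W^1_r(\Omega)$ for every finite $r$ and vanishes on $\Gamma$.
Integrating by parts, we find
$$B_2(k)=\int\limits_\Omega\nabla\psi_k\cdot\nabla\psi\,dx
=-\int\limits_\Omega\psi_k\zeta\,dx$$
and
$$B_4(k)=\int\limits_\Omega|\nabla\psi|^2\nabla\psi_k\cdot\nabla\psi\,dx
=-\int\limits_\Omega\psi_k\,{\rm div}(|\nabla\psi|^2\nabla\psi)\,dx .$$
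It remains to use $|\psi_k|\leq k$ and
$|{\rm div}(|\nabla\psi|^2\nabla\psi)|\leq C|u|^2|\nabla u|$. $\Box$

\begin{lemma}\label{streamcut}
We have $|J|\leq CE^2$ and, for every $k>0$,
\begin{equation}\label{streamineq}
|J|\leq CE\,B_2(k)^{1/2}+C\nu E\Big(1+\frac{B_2(k)^{1/2}}k
+\frac{B_4(k)^{1/2}}{k^2}+\frac Ek\Big).
\end{equation}
\end{lemma}

\textsl{Proof}. Since $u\cdot N=0$ and $\nabla X$ is skew-symmetric,
$\int_\Omega(u\cdot\nabla u)\cdot X\,dx=0$. Moreover,
$$u\cdot\nabla u=\nabla\frac{|u|^2}2-\zeta\nabla\psi,\qquad
X\cdot\nabla\psi=-u\cdot\nabla P,\qquad{\rm div}\,X=0 .$$
All the integrations by parts are legitimate for
$u\in W^1_2(\Omega)$, and they lead to the identity
\begin{equation}\label{bernoulli}
J=-\int\limits_\Omega\zeta\,u\cdot\nabla P\,dx .
\end{equation}
By (\ref{sobolev}), this implies $|J|\leq CE^2$.

Fix $\eta\in C^\infty_0(]-1,1[)$ with $\eta=1$ on $[-1/2,1/2]$, and set
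$$\Psi=P\,\big(1-\eta(\psi/k)\big).$$
The function $\psi$ is continuous up to $\Gamma$ and vanishes there.
Hence $\Psi\in C^\infty_0(\Omega)$, and (\ref{vorticity}) gives
$$-\int\limits_\Omega\zeta\,u\cdot\nabla\Psi\,dx
=\nu\int\limits_\Omega\zeta\,\Delta\Psi\,dx .$$
Because $u\cdot\nabla\psi=0$, the cut-off is not differentiated on the
left:
$$u\cdot\nabla\Psi=\big(1-\eta(\psi/k)\big)\,u\cdot\nabla P .$$
Combining this with (\ref{bernoulli}), we arrive at
\begin{equation}\label{streamid}
J=-\int\limits_\Omega\eta(\psi/k)\,\zeta\,u\cdot\nabla P\,dx
+\nu\int\limits_\Omega\zeta\,\Delta\Psi\,dx .
\end{equation}
Here
$$\Delta\Psi=(1-\eta)\Delta P-\frac2k\,\eta'\,\nabla\psi\cdot\nabla P
-P\Big(\frac{\eta''}{k^2}|u|^2+\frac{\eta'}k\,\zeta\Big),$$
with $\eta$ and its derivatives evaluated at $\psi/k$. They vanish
outside the set $\{|\psi|<k\}$. So (\ref{streamineq}) follows from
(\ref{streamid}) by the Cauchy-Schwarz inequality. $\Box$

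\medskip

We now choose $k$. If $E=0$, then $J=0$, and there is nothing to prove.
Otherwise, put $R=E/\nu$ and take $k=(\nu E)^{1/2}=ER^{-1/2}$. From
(\ref{sobolev}) and (\ref{bandest}),
$$B_2(k)\leq CkE=CE^2R^{-1/2},\qquad B_4(k)\leq CkE^3=CE^4R^{-1/2}.$$
Then (\ref{streamineq}) reads
$$|J|\leq CE^2\big(R^{-1/4}+R^{-1/2}+R^{-3/4}+R^{-1}\big).$$
For $R\geq1$, the right-hand side is at most $CE^2R^{-1/4}$. For $R<1$,
the same bound for $|J|$ follows from $|J|\leq CE^2$. In both cases,
$$|J|\leq C\nu^{1/4}E^{7/4},$$
and this is (\ref{fiveseventh}).

For the two remaining estimates, let $\nu\leq1$ and $k=\nu^{1/2}$. The
constants may now depend on $K$ as well. Inequality (\ref{streamineq})
becomes
\begin{equation}\label{atprandtl}
|J|\leq C\Big(E\,B_2(k)^{1/2}+E\,B_4(k)^{1/2}+\nu E+\nu^{1/2}E^2\Big).
\end{equation}

If $\|u\|_4\leq K$, then (\ref{bandest}) gives
$B_2(k)+B_4(k)\leq C\nu^{1/2}E$. In terms of $y=\nu^{1/6}E$, we deduce
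from (\ref{atprandtl}) that $|J|\leq C(y+y^{3/2}+y^2)$. Since $J\neq0$,
we get $y\geq c>0$, which is (\ref{twothirds}).

If $\|u\|_\infty+\|\zeta\|_1\leq K$, then $B_2(k)\leq K\nu^{1/2}$ and
$B_4(k)\leq K^2B_2(k)$. In terms of $y=\nu^{1/4}E$, we find
$|J|\leq C(y+y^2)$. Again $y\geq c>0$, which is (\ref{prandtl}).
Theorem \ref{powerthm} is proved. $\Box$

\section{Proof of Proposition \ref{generic}}

(i) Suppose that $q$ solves (\ref{eulerwall}). For any admissible $b$,
$$\int\limits_\Gamma b\cdot\nabla_gg\,dS
=\int\limits_\Gamma q\,{\rm div}_\Gamma\,b\,dS
=\int\limits_\Gamma q\,X\cdot N\,dS=0,$$
and so $\delta(g)=0$.

Conversely, let $\delta(g)=0$. The definition of admissibility is
symmetric under $b\mapsto-b$. After rescaling, we see that $\nabla_gg$
is orthogonal to every smooth tangent field $b$ whose surface divergence
has the form $X\cdot N$. Taking $X=0$ and using the Helmholtz
decomposition on $\Gamma$, we find a smooth $q$ with
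$\nabla_gg=-\nabla_\Gamma q$.

Now let $X$ be any rigid motion. It is divergence free in $\mathbb R^n$,
so
\begin{equation}\label{zeroflux}
\int\limits_{\Gamma'}X\cdot N\,dS=0
\end{equation}
for each connected component $\Gamma'$ of $\Gamma$. Thus the equation
$\Delta_\Gamma f=X\cdot N$ has a smooth solution. Testing with
$b=\nabla_\Gamma f$ gives $\int_\Gamma q\,X\cdot N\,dS=0$.

(ii) On a curve, $\nabla_gg=\frac12\nabla_\Gamma|g|^2$. The solutions of
the first equation in (\ref{eulerwall}) therefore differ from
$-|g|^2/2$ by locally constant functions. By (\ref{zeroflux}), such
functions do not affect the second equation, and the claim follows from
(i).

(iii) Assume that $\delta(g)=0$, and take $q$ from (i). Use Cartesian
coordinates $x'=(x_1,x_2)$ on the flat piece $\Gamma_0$, and extend $g$
by zero to its plane.

If $g=fe_1$, then $\nabla_gg=\frac12\partial_1(f^2)e_1$. This field is a
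gradient, so $\partial_2\partial_1(f^2)=0$. As $f$ has compact support,
$f=0$, a contradiction.

If ${\rm div}_\Gamma\,g=0$, observe that $q$ is constant on each
component of $\Gamma$ with the convex hull of the support of $g$
removed. By (\ref{zeroflux}), we may assume that $q=0$ outside this
convex hull. Then
$$2\int\limits_{\Gamma_0}q\,dx'
=-\int\limits_{\Gamma_0}x'\cdot\nabla q\,dx'
=\int\limits_{\Gamma_0}x'\cdot(g\cdot\nabla g)\,dx'
=-\int\limits_{\Gamma_0}|g|^2dx'<0 .$$
This contradicts the second equation in (\ref{eulerwall}), with $X$
equal to the constant normal to $\Gamma_0$.

(iv) The functional $\delta$ is a supremum of continuous functionals, so
the set $\{\delta>0\}$ is open. A quadratic form that is not identically
zero is nonzero on a dense set. It is thus enough to exhibit a
nontrivial quadratic form that vanishes whenever $\delta(g)=0$.

For $n=2$, by (ii), we can take $\int_\Gamma|g|^2N_1\,dS$. For $n=3$, we
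take the value at a fixed point $x_0\in\Gamma$ of
$${\rm curl}_\Gamma\,\nabla_gg
={\rm div}_\Gamma\big(g\,{\rm curl}_\Gamma\,g\big)
=g\cdot\nabla_\Gamma\,{\rm curl}_\Gamma\,g
+({\rm div}_\Gamma\,g)\,{\rm curl}_\Gamma\,g .$$
By (i), it vanishes if $\delta(g)=0$. It is not identically zero, since
we can prescribe $g(x_0)\neq0$ and the first derivatives of $g$ at
$x_0$, and then choose the second derivatives freely. $\Box$

\section{Appendix}

\textbf{\textsl{Proof of Lemma \ref{collar}}}. (a) Let $\chi$ be a
smooth function on $[0,\infty[$, equal to one near zero and to zero on
$[d_0,\infty[$. Put
$$G={\rm curl}\,\Big(\chi(d)\,d\,(N\times g)\circ\pi\Big).$$
This field is smooth and divergence free. On $\Gamma$ it equals
$\nabla d\times(N\times g)=-N\times(N\times g)=g$.

(b) We use the identity
\begin{equation}\label{surfdiv}
{\rm div}_\Gamma(A\times N)=N\cdot{\rm curl}\,A,
\end{equation}
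valid for any smooth field $A$ defined near $\Gamma$. Choose a
polynomial field $A^0$ with ${\rm curl}\,A^0=X$. By (\ref{surfdiv}), the
tangent field $b'=b-A^0\times N$ satisfies ${\rm div}_\Gamma\,b'=0$. It
suffices to find a curl free field $A'$ near $\Gamma$ with
$A'\times N=b'$, and then to set $A=A^0+A'$.

If $n=2$, then on each component of $\Gamma$ the field $b'$ is a
constant multiple $c\,e_3\times N$ of the unit tangent. We take
$A'=c\,e_3$ near that component.

If $n=3$, put $\alpha=N\times b'$, so that $\alpha\times N=b'$. The
condition ${\rm div}_\Gamma\,b'=0$ means that $\alpha$ has zero surface
curl. Hence, locally on $\Gamma$, we have $\alpha=\nabla_\Gamma f$ with
$f$ determined up to a constant. The field $A'=\nabla(f\circ\pi)$ does
not depend on this constant. It is therefore well defined, smooth, and
curl free in the closure of $\Omega_{2d_0}$, and it equals $\alpha$ on
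$\Gamma$.

(c) Parametrize $\Omega_h$ by $x=y-sN(y)$, where $y\in\Gamma$ and
$0<s<h$. The Jacobian of this map is $1+O(h)$. For almost every $y$, the
function $w(s)=v(y-sN(y))$ is absolutely continuous, with $w(0)=0$ and
$|w'|\leq|\nabla v|$. The one-dimensional Hardy inequality gives
$$\int\limits_0^h\frac{|w|^2}{s^2}ds\leq4\int\limits_0^h|w'|^2ds .$$
Integration over $y\in\Gamma$ yields (\ref{hardy}). $\Box$

\end{document}
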